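\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\eps}{\varepsilon}

\title{Almost Envy-Free and Almost Pareto-Optimal Allocations\\ with a Constant Fraction of the Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three standard demands on an allocation of indivisible goods are envy-freeness up to one good (EF1), Pareto-optimality (PO), and a guarantee relative to the maximin share (MMS). For $n$ additive agents, maximizing Nash welfare meets the first two, but secures only a $\Theta(1/\sqrt n)$ fraction of the MMS. We show that this dependence on $n$ vanishes under an arbitrarily small relaxation. For every $\delta\in(0,1/2]$, there is an allocation that gives each agent $\delta/22$ of her MMS and is EF1 and PO once each agent's values for her own goods are multiplied by $1+\delta$. Under the original values, it is exactly envy-free up to two goods and has nearly maximum Nash welfare.

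When every agent has at most $k$ distinct values, we obtain exact PO, EF1 up to a factor $1+\delta$, and an $\Omega(\delta^2/k)$ fraction of the MMS. In contrast, fractional Pareto-optimality can force an agent down to $O(1/n)$ of her MMS, even if the values may first be changed by a constant factor. Whether exact EF1 and exact PO are compatible with a constant fraction of the MMS is left open.
\end{abstract}

\section{Introduction}
Fairness for indivisible goods is usually judged in one of two ways. An agent may compare her bundle with those of the others, which leads to \emph{envy-freeness up to one good} (EF1). She may instead compare it with what she could secure by dividing the goods herself and choosing last, which leads to the \emph{maximin share} (MMS) \cite{budish}. The first comparison says little about the second: with $n$ additive agents, EF1 ensures only a $1/n$ fraction of the MMS \cite{abm}. One also wants the allocation to be \emph{Pareto-optimal} (PO).

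For additive valuations, any two of these goals are compatible. EF1+PO allocations exist \cite{ckmpsw}. So do EF1 allocations that give everyone $2/3$ of her MMS \cite{ar}, and every share guarantee survives Pareto improvements. Much less is known about all three together. To our knowledge, the best result is still that of Caragiannis et al.\ \cite{ckmpsw}: a maximum Nash welfare (MNW) allocation is EF1 and PO, and its MMS guarantee is $\Theta(1/\sqrt n)$.

The other main route to EF1+PO goes through Fisher markets. It was introduced by Barman, Krishnamurthy, and Vaish \cite{bkv}, and Garg and Murhekar \cite{gm} used it to compute EF1 allocations that are \emph{fractionally} Pareto-optimal (fPO). We show that fPO cannot lead to a better guarantee. There are instances in which every fPO allocation leaves some agent with at most $2/n$ of her MMS.

Our main result is a share guarantee that does not depend on the number of agents or goods. It holds as soon as agents place a small premium $\delta$ on the goods they own. We find an allocation that is EF1 and PO under this premium and gives every agent at least $\delta/22$ of her MMS. Without the premium, the same allocation is exactly envy-free up to two goods (EF2), and its Nash welfare is within a factor $1+\delta/5$ of the maximum. The guarantee also holds for the truncated proportional share, which is at least the MMS.

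The idea is to change what Nash welfare rewards. MNW can leave an agent far below her share because many other agents each hold one large good together with a few small ones. The small goods add little to any one owner, but together they may make up the poor agent's entire share. We therefore give no credit for a small remainder that accompanies a dominant good. This alone could leave the owner of a single good envious, since she would gain nothing from a small transfer. A slight penalty on bundles with a dominant good corrects this.

For the $k$-ary instances studied by Garg and Murhekar \cite{gm}, a variant of the rule depends only on utilities, and so it is exactly PO. Our proofs also give a polynomial-time local search that attains approximate EF1 and the share guarantee at a small cost in Nash welfare.

Table~\ref{tab:results} compares these guarantees. Our results fall short of the strongest statement one could hope for: we do not obtain a constant share together with \emph{exact} EF1 and \emph{exact} PO, and our constant tends to zero with $\delta$.

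\begin{table}[t]
\centering
\begin{tabular}{|l||l|l|l|}\hline
Instances & Envy & Efficiency & Fraction of the MMS\\\hline\hline
additive & EF1 & fPO & $\Theta(1/n)$ (\cite{abm,bkv}, Theorem~\ref{thm:fpo})\\\hline
additive & EF1 & PO & $\Omega(1/\sqrt n)$ \cite{ckmpsw}\\\hline
additive & EF2 and $(1+\delta)$-EF1 & $\delta$-PO & $\delta/22$ (Theorem~\ref{thm:main})\\\hline
$k$-ary & $(1+\delta)$-EF1 & PO & $\delta^2/(24k)$ (Theorem~\ref{thm:kary})\\\hline
\end{tabular}
\caption{Share guarantees that can be combined with bounded envy and efficiency. The relaxed notions are defined in Section~\ref{sec:prelim}.}
\label{tab:results}
\end{table}

\subsection{Related Work}
\paragraph{Envy and efficiency.} MNW is the only welfarist rule that always returns an EF1 allocation \cite{ys}, so replacing it by another welfare function of the utilities cannot improve the share guarantee while keeping EF1. Garg and Murhekar \cite{gm} study the computation of EF1+fPO allocations, including for $k$-ary instances, and Mahara \cite{mahara} gives a polynomial-time algorithm for a fixed number of agents. Strengthening EF1 to envy-freeness up to any good can be incompatible with PO, even for positive values \cite{mrt}.

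\paragraph{Envy and shares.} An allocation giving every agent her full MMS need not exist, but a constant fraction is always attainable \cite{kpw}. Akrami and Rathi \cite{ar} combine $2/3$ of the MMS with EF1, without a guarantee of PO. The truncated proportional share is due to Babaioff, Ezra, and Feige \cite{bef}.

\paragraph{Techniques.} Our envy bounds extend the transfer argument of Caragiannis et al.\ \cite{ckmpsw} from one good to a set of goods. Giving expensive goods special treatment is the idea behind the spending-restricted equilibria of Cole and Gkatzelis \cite{cg}. Amanatidis et al.\ \cite{akmv} use a penalized Nash welfare for a different purpose, namely approximate envy-freeness up to any $k$ goods. Multiplying the value of an agent's own goods by a fixed factor is the endowment model of Babaioff, Dobzinski, and Oren \cite{bdo}. Exact efficiency for nearby valuations also appears in \cite{bkv}.

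\section{Preliminaries}\label{sec:prelim}
\paragraph{Problem setting.} An instance consists of a set $N$ of $n$ agents, a set $M$ of $m$ goods, and values $v_{ig}\ge0$. We write $v_i(S)=\sum_{g\in S}v_{ig}$ and $t_i(S)=\max_{g\in S}v_{ig}$, with $t_i(\emptyset)=0$. A good attaining $t_i(S)$ is a \emph{best good} of $S$ for $i$. The instance is \emph{$k$-ary} if $|\{v_{ig}:g\in M\}|\le k$ for every $i$. An \emph{allocation} $\x=(\x_1,\dots,\x_n)$ is a partition of all the goods. Its Nash welfare is $\NW(\x)=(\prod_i v_i(\x_i))^{1/n}$.

\paragraph{Fairness notions.} For $\lambda\ge1$, agent $i$ is \emph{$\lambda$-EF1 towards} $h$ if $v_i(\x_h\setminus R)\le\lambda v_i(\x_i)$ for some $R\subseteq\x_h$ with $|R|\le1$. The allocation is $\lambda$-EF1 if this holds for all pairs. EF1 is the case $\lambda=1$, and EF2 is defined like EF1 with $|R|\le2$.

The maximin share $\mu_i$ is the maximum of $\min_j v_i(S_j)$ over all partitions $(S_1,\dots,S_n)$ of $M$. The \emph{truncated proportional share} $\tau_i$ is the largest $\tau\ge0$ such that
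\begin{equation}\label{eq:tps}
\sum_{g\in M}\min\{v_{ig},\tau\}\ge n\tau .
\end{equation}
For $\tau=\mu_i$, each part of a maximin partition contributes at least $\mu_i$ to the left side. Hence $\tau_i\ge\mu_i$.

\paragraph{Pareto-optimality.} An allocation is PO if no other allocation makes every agent weakly better off and some agent strictly better off. It is fPO if no fractional allocation does so.

Given $\x$ and $\delta\ge0$, the \emph{$\delta$-endowed instance} is obtained by multiplying $v_{ig}$ by $1+\delta$ whenever $g\in\x_i$. We call $\x$ \emph{$\delta$-PO} if it is PO in this instance. Equivalently, no allocation $\y$ satisfies
\begin{equation}\label{eq:trade}
v_i(\y_i\setminus\x_i)\ge(1+\delta)\,v_i(\x_i\setminus\y_i)\qquad\text{for all }i\in N
\end{equation}
with at least one strict inequality. The premium applies only to goods that change hands. Thus $\delta$-PO rules out even a small trade between two agents, if it benefits both by this margin. Note also that $\x$ is $(1+\delta)$-EF1 exactly when it is EF1 in the $\delta$-endowed instance.

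\begin{example}\label{ex:main}
For integers $n,q\ge2$, let $I(n,q)$ be the following $3$-ary instance. There are $n-1$ large goods, each worth $n$ to everyone. There are also $n$ small goods $g_1,\dots,g_n$, where $g_i$ is worth $q$ to agent $i$ and $1$ to the others. Putting all the small goods in one part shows that $\mu_i\ge n$.

Let $n=q^2$, and consider an MNW allocation. Suppose $d\ge2$ agents have no large good. Then someone has two large goods. Since MNW allocations are EF1 \cite{ckmpsw}, each of the $d$ agents has utility at least $n$. Their total utility is at most $n+d(q-1)<dn$, a contradiction. So exactly one agent $j$ has no large good.

Let $u$ be her utility. If she holds $g_h$ for some $h\ne j$, giving it to $h$ multiplies the product of utilities by at least $(1-\frac1u)(1+\frac1{2q})$. Hence $u\le2q+1$, and this also holds if she has no such good. She receives only $O(1/\sqrt n)$ of her MMS.
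\end{example}

\paragraph{Scores.} Fix $0<\eps\le1/18$ and $1\le\rho\le1.1$. A bundle $S$ is \emph{concentrated} for agent $i$ if
\[
v_i(S)<(1+\eps)\,t_i(S).
\]
A bundle of value zero is not concentrated. For an allocated bundle, the term refers to its owner's values.

\begin{definition}\label{def:score}
Functions $s_i:2^M\to\mathbb R_{\ge0}$ form an \emph{$(\eps,\rho)$-score} if, for all $i$ and $S$:
\begin{enumerate}
\item[(S1)] $v_i(S)/\rho\le s_i(S)\le v_i(S)$;
\item[(S2)] if $S$ is concentrated for $i$ with best good $g$, then $s_i(S)=s_i(\{g\})$.
\end{enumerate}
\end{definition}

Let $P(\x)$ be the set of agents with positive utility in $\x$. An allocation is \emph{score-optimal} if it lexicographically maximizes
\begin{equation}\label{eq:rule}
\Big(\,|P(\x)|,\quad \prod_{i\in P(\x)}s_i(\x_i),\quad \sum_{i\in N}v_i(\x_i)\Big).
\end{equation}
A \emph{move} replaces $\x$ by an allocation $\y$ with $P(\y)\supseteq P(\x)$. Its \emph{gain} is infinite if the inclusion is strict, and otherwise is the factor by which the product in \eqref{eq:rule} changes. A score-optimal allocation admits no move with gain greater than $1$.

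Suppose a transfer between two agents of $P(\x)$ multiplies the product of their utilities by $f>0$. By (S1), it is a move with gain at least $f/\rho^2$. If both new scores equal the new utilities, the gain is at least $f$.

\begin{lemma}\label{lem:dom}
If $\x$ is score-optimal, no allocation $\y$ has both $s_i(\y_i)\ge s_i(\x_i)$ for all $i$ and $\sum_i v_i(\y_i)>\sum_i v_i(\x_i)$.
\end{lemma}
\begin{proof}
Such a $\y$ has $P(\y)\supseteq P(\x)$ by (S1). Either the first entry of \eqref{eq:rule} increases, or it stays the same, the second does not decrease, and the third increases.
\end{proof}

The next two lemmas describe the transfers used to reduce envy.

\begin{lemma}\label{lem:zero}
Suppose $i$ is not EF1 towards $h$, and one of them has utility zero. Then there is a move with gain at least $2/\rho$.
\end{lemma}
\begin{proof}
If $v_h(\x_h)=0$, give $\x_h$ to $i$. Her utility either becomes positive or more than doubles. Otherwise $v_i(\x_i)=0<v_h(\x_h)$, and $i$ values at least two goods of $\x_h$ positively. Of two such goods, give her the one that $h$ values less. Both agents then have positive utility.
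\end{proof}

For agents $i$ and $h$, list the goods $g\in\x_h$ with $v_{ig}>0$ in nondecreasing order of $v_{hg}/v_{ig}$. A \emph{prefix} is an initial segment of this list.

\begin{lemma}\label{lem:prefix}
Let $i\ne h$ belong to $P(\x)$, and let $u=v_i(\x_i)$. For a nonempty prefix $S$, put $a=v_i(S)/u$ and $b=v_i(\x_h\setminus S)/u$. Then
\[
v_h(S)\le\frac{a}{a+b}\,v_h(\x_h).
\]
Moving $S$ from $h$ to $i$ multiplies the product of their utilities by at least
\[
f(a,b)=\frac{(1+a)b}{a+b}=1+\frac{a(b-1)}{a+b},
\]
which is strictly increasing in $b$.
\end{lemma}
\begin{proof}
The ratio $v_h(S)/v_i(S)$ is at most the same ratio for the whole list, and hence at most $v_h(\x_h)/v_i(\x_h)$. This is the first claim. After the transfer, $h$ keeps at least a $b/(a+b)$ fraction of her utility, while that of $i$ is multiplied by $1+a$.
\end{proof}

\section{Finding almost EF1+PO allocations with a constant share}\label{sec:main}
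Fix $\delta\in(0,1/2]$ and put $\eps=\delta/16\le1/32$. Our rule returns a score-optimal allocation for
\begin{equation}\label{eq:score}
s_i(S)=\begin{cases}(1-2\eps)\,t_i(S)&\text{if $S$ is concentrated for $i$,}\\ v_i(S)&\text{otherwise.}\end{cases}
\end{equation}
This is an $(\eps,\rho)$-score with $\rho=(1+\eps)/(1-2\eps)$. Since $\eps\le1/32$,
\begin{equation}\label{eq:rho}
\rho\le1+3.2\eps=1+\delta/5\le1.1,\qquad \rho^2\le1+7\eps<1.22 .
\end{equation}

\begin{example}
Return to $I(n,q)$ with $n=q^2$ and $q>1/\eps$. A large good together with $g_h$ is concentrated for $h$, so removing $g_h$ leaves her score unchanged. The agent without a large good can now collect these small goods at no cost to the objective.
\end{example}

We begin with the share guarantee. It holds for every score, which will be useful in Section~\ref{sec:kary}.

\begin{lemma}\label{lem:share}
Consider any $(\eps,\rho)$-score, and let $K=\rho^2(1+\eps)^3/\eps$. If $\tau_i>K\,v_i(\x_i)$ for some agent $i$, there is a move with gain at least $1+\eps$.
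\end{lemma}
\begin{proof}
Write $u=v_i(\x_i)$ and $\tau=\tau_i>0$. Form a set $F$ from the other agents' bundles. It contains every bundle whose owner has utility zero, and all but the best good of every concentrated bundle. By (S1) and (S2), giving $F$ to $i$ changes no other agent's score.

If $v_i(\x_i\cup F)\ge\tau$, make this move. The new score of $i$ is at least $\tau/\rho>(1+\eps)u$, as required.

Now suppose $v_i(\x_i\cup F)<\tau$. Each remaining best good of a concentrated bundle contributes at most $\tau$ to the sum in \eqref{eq:tps}. That sum is at least $n\tau$. Hence some $h\in P(\x)\setminus\{i\}$ has a bundle that is not concentrated and satisfies $v_i(\x_h)>\tau$.

Let $\theta=\eps/(1+\eps)\le1/3$. We split $\x_h$ into sets $A$ and $B$, each worth at least $\theta\,v_h(\x_h)$ to $h$. If her best good is worth at least a third of the bundle, let $A$ consist of this good. The rest is worth at least $\theta\,v_h(\x_h)$ because $\x_h$ is not concentrated. Otherwise, add goods to $A$ until its value first reaches a third of the bundle. Its value is then less than two thirds.

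Put $y=v_h(A)/v_h(\x_h)\in[\theta,1-\theta]$. Averaging with weights $y$ and $1-y$ gives
\[
\max\{(1-y)\,v_i(A),\ y\,v_i(B)\}\ \ge\ y(1-y)\,v_i(\x_h)\ >\ \frac{\eps\tau}{(1+\eps)^2}.
\]
Give $A$ to $i$ if the first term is the larger, and give her $B$ otherwise. By (S1), the product of the two new scores exceeds
\[
\frac{\eps\tau}{\rho^2(1+\eps)^2}\,v_h(\x_h)\ >\ (1+\eps)\,u\,v_h(\x_h)\ \ge\ (1+\eps)\,s_i(\x_i)\,s_h(\x_h).
\]
In particular both new scores are positive. The gain is at least $1+\eps$, and it is infinite if $u=0$.
\end{proof}

For the rest of this section we use the score \eqref{eq:score}. We first bound the extent to which EF1 can fail.

\begin{lemma}\label{lem:ef1}
If $\x$ is not $(1+\delta)$-EF1, there is a move with gain at least $1+\eps^2$.
\end{lemma}
\begin{proof}
Choose $i$ and $h$ such that, with $u=v_i(\x_i)$,
\begin{equation}\label{eq:envy}
v_i(\x_h\setminus R)>(1+16\eps)u\qquad\text{whenever }|R|\le1 .
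\end{equation}
By Lemma~\ref{lem:zero}, we may assume $i,h\in P(\x)$.

Suppose $t_h(\x_h)\ge v_h(\x_h)/2$. Give $i$ everything in $\x_h$ except a best good of $h$. The product of their utilities is multiplied by at least $(2+16\eps)/2$. By \eqref{eq:rho}, the gain is at least $(1+8\eps)/(1+7\eps)\ge1+\eps^2$.

Now suppose $t_h(\x_h)<v_h(\x_h)/2$. Give $i$ the shortest prefix $S$ with $v_i(S)\ge\eps u$, and define $a,b$ as in Lemma~\ref{lem:prefix}. If $g$ is the last good of $S$, then $v_i(S\setminus\{g\})<\eps u$. So \eqref{eq:envy} gives $b>1+15\eps$. Put
\[
y=\frac{a}{a+1+15\eps}\ \ge\ \frac{\eps}{1+16\eps}\ \ge\ \frac{2\eps}{3}.
\]
By Lemma~\ref{lem:prefix}, $h$ keeps at least a $1-y$ fraction of her utility, and the product of utilities is multiplied by at least $1+15\eps y$. If neither new bundle is concentrated, the gain is therefore at least $1+10\eps^2$.

If a new bundle is concentrated, we claim that $y\ge(1-\eps)/2$.
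\begin{itemize}
\item If $\x_h\setminus S$ is concentrated, then $(1-y)v_h(\x_h)<(1+\eps)t_h(\x_h)<(1+\eps)v_h(\x_h)/2$, which gives the claim.
\item If $\x_i\cup S$ is concentrated, its best good lies in $S$, because its value is at least $(1+\eps)u$. Hence $u<\eps\,v_i(S)$. So $a>32$ and $y>1/2$.
\end{itemize}
Thus $15y\ge7.25$, and the gain is at least $(1+7.25\eps)/(1+7\eps)\ge1+\eps^2$.
\end{proof}

The penalty on concentrated bundles gives an exact guarantee as well. EF1 can fail only towards a bundle that is dominated by two goods, and removing these two goods eliminates the envy.

\begin{lemma}\label{lem:ef2}
Let $\x$ be score-optimal, and suppose $i$ is not EF1 towards $h$. Let $R$ consist of two goods of $\x_h$ that $h$ values most. Then $v_h(R)>\frac23v_h(\x_h)$ and $v_i(\x_h\setminus R)\le v_i(\x_i)$. In particular, $\x$ is EF2.
\end{lemma}
\begin{proof}
Write $u=v_i(\x_i)$. The violation of EF1 implies $|\x_h|\ge2$, and Lemma~\ref{lem:zero} gives $i,h\in P(\x)$.

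Suppose $v_h(R)\le\frac23v_h(\x_h)$. If $\x_i$ is concentrated, let $S$ be the shortest prefix with $v_i(S)\ge\eps u$. Otherwise let $S$ be the prefix with one good. We show that moving $S$ to $i$ has gain greater than $1$. Define $a,b$ as in Lemma~\ref{lem:prefix}, and let $g$ be the last good of $S$.

We have $v_i(S\setminus\{g\})<\eps u<\eps\,v_i(\x_h)$, so Lemma~\ref{lem:prefix} gives $v_h(S\setminus\{g\})\le\eps\,v_h(\x_h)$. Any two goods make up at most two thirds of $v_h(\x_h)$. Hence $\x_h\setminus S$, even without its best good, is worth at least
\[
(1-\eps-\tfrac23)\,v_h(\x_h)\ge0.3\,v_h(\x_h)
\]
to $h$. In particular it is not concentrated. There are three cases.
\begin{itemize}
\item \emph{$\x_i\cup S$ is concentrated.} With either choice of $S$, we have $v_i(\x_i\cup S)\ge(1+\eps)t_i(\x_i)$. So the best good of $\x_i\cup S$ lies in $S$, and $a>1/\eps\ge32$. The gain is at least $33\cdot0.3/\rho^2>1$.
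\item \emph{Neither $\x_i\cup S$ nor $\x_i$ is concentrated.} Here $S=\{g\}$, so $b>1$. The gain is at least $f(a,b)>1$.
\item \emph{$\x_i$ is concentrated and $\x_i\cup S$ is not.} Here $b>1-\eps$, so $f(a,b)>f(a,1-\eps)\ge1-\eps$. The old score of $i$ is at most $(1-2\eps)u$. The gain is at least $(1-\eps)/(1-2\eps)>1$.
\end{itemize}
Each case contradicts score-optimality, so $v_h(R)>\frac23v_h(\x_h)$.

If $v_i(\x_h\setminus R)>u$, moving $\x_h\setminus R$ to $i$ multiplies the product of utilities by more than $2\cdot\frac23>\rho^2$. This is again a contradiction.
\end{proof}

It remains to prove efficiency. An agent's score can fall while her utility rises, if her bundle becomes concentrated. We show that this cannot happen in a trade that pays the premium.

\begin{lemma}\label{lem:po}
Every score-optimal allocation is $\delta$-PO.
\end{lemma}
\begin{proof}
Let $\x$ be score-optimal, and suppose $\y$ satisfies \eqref{eq:trade} with a strict inequality for some agent. Then
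\begin{equation}\label{eq:premium}
v_i(\y_i)\ge v_i(\x_i)+16\eps\,v_i(\x_i\setminus\y_i)\qquad\text{for all }i,
\end{equation}
strictly for that agent. The total utility therefore increases. By Lemma~\ref{lem:dom}, it suffices to prove $s_i(\y_i)\ge s_i(\x_i)$ for every $i$.

If $\y_i$ is not concentrated, then $s_i(\y_i)=v_i(\y_i)\ge v_i(\x_i)\ge s_i(\x_i)$. Otherwise let $g$ be its best good, and put $t=v_{ig}>0$. Then
\[
v_i(\x_i)\le v_i(\y_i)<(1+\eps)t\qquad\text{and}\qquad s_i(\y_i)=(1-2\eps)t .
\]
If $g\in\x_i$, then $\x_i$ is also concentrated with best good $g$, and the scores are equal.

Let $g\notin\x_i$, so that $v_i(\x_i\cap\y_i)<\eps t$. If $v_i(\x_i)>(1-2\eps)t$, then $v_i(\x_i\setminus\y_i)>(1-3\eps)t$, and \eqref{eq:premium} gives
\[
v_i(\y_i)>(1-2\eps)t+16\eps(1-3\eps)t>(1+\eps)t,
\]
a contradiction. Hence $s_i(\x_i)\le v_i(\x_i)\le(1-2\eps)t=s_i(\y_i)$.
\end{proof}

These four lemmas give the main result.

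\begin{theorem}\label{thm:main}
For every additive instance and every $\delta\in(0,1/2]$, there is an allocation $\x$ such that:
\begin{enumerate}
\item[(i)] $v_i(\x_i)\ge\frac{\delta}{22}\,\tau_i\ge\frac{\delta}{22}\,\mu_i$ for every agent $i$;
\item[(ii)] $\x$ is EF1 and PO in the $\delta$-endowed instance;
\item[(iii)] $\x$ is EF2 in the original instance;
\item[(iv)] $\NW(\x)\ge\NW(\y)/(1+\delta/5)$ for every allocation $\y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\x$ be score-optimal for \eqref{eq:score}. By \eqref{eq:rho}, the constant in Lemma~\ref{lem:share} satisfies
\[
K\le1.22\cdot(33/32)^3\cdot16/\delta<22/\delta,
\]
which proves (i). Lemmas~\ref{lem:ef1} and~\ref{lem:po} give (ii), and Lemma~\ref{lem:ef2} gives (iii).

For (iv), we may assume $\NW(\y)>0$. Then $P(\x)=N$, and
\[
\prod_i v_i(\x_i)\ \ge\ \prod_i s_i(\x_i)\ \ge\ \prod_i s_i(\y_i)\ \ge\ \rho^{-n}\prod_i v_i(\y_i).
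\]
Take $n$th roots and use \eqref{eq:rho}.
\end{proof}

\begin{remark}
Passing to the endowed instance multiplies each agent's utility by $1+\delta$ and her MMS by at most $1+\delta$. So every instance is within a factor $1+\delta$, value by value, of an instance in which exact EF1, exact PO, and $\delta/22$ of the MMS hold together.
\end{remark}

\section{Finding PO allocations with a constant share for $k$-ary instances}\label{sec:kary}
Lemma~\ref{lem:po} needs the premium because the score \eqref{eq:score} depends on the composition of a bundle. For $k$-ary instances we can use a nondecreasing function of the utility instead. Example~\ref{ex:main} shows that MNW already gives only $O(1/\sqrt n)$ of the MMS for $k=3$.

Fix $\delta\in(0,1]$, and put $\eps=\delta^2/(18k)$ and $\rho=(1+\eps)^k$. By convexity and $e^{1/9}<9/8$,
\begin{equation}\label{eq:rhok}
\rho^2\le e^{\delta^2/9}\le1+\delta^2/8 .
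\end{equation}
For agent $i$, let $Z_i$ be the union of the intervals $[z,(1+\eps)z)$ over her distinct positive values $z$ for single goods. Each connected component of $Z_i$ is an interval $[\ell,r)$ with $r/\ell\le\rho$. Let $\sigma_i(u)$ be the left endpoint of the component containing $u$, and let $\sigma_i(u)=u$ if $u\notin Z_i$. Define
\[
s_i(S)=\sigma_i(v_i(S)).
\]
Property (S1) follows from $r/\ell\le\rho$. If $S$ is concentrated, then $v_i(S)$ and $t_i(S)$ lie in the same component, which gives (S2).

\begin{lemma}\label{lem:kary}
A score-optimal allocation $\x$ for this score is PO and $(1+\delta)$-EF1.
\end{lemma}
\begin{proof}
Each $\sigma_i$ is nondecreasing. A Pareto improvement therefore lowers no score and raises the total utility, contrary to Lemma~\ref{lem:dom}.

Suppose $i$ is not $(1+\delta)$-EF1 towards $h$. By Lemma~\ref{lem:zero}, both belong to $P(\x)$. Give $i$ the shortest prefix $S$ with $v_i(S)\ge\frac\delta2v_i(\x_i)$. As in Lemma~\ref{lem:ef1}, we have $a\ge\delta/2$ and $b>1+\delta/2$. Thus
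\[
f(a,b)>1+\frac{\delta}{2}\cdot\frac{a}{a+1+\delta/2}\ \ge\ 1+\frac{\delta^2}{4(1+\delta)}\ \ge\ 1+\frac{\delta^2}{8}.
\]
By \eqref{eq:rhok}, this move has gain greater than $1$, a contradiction.
\end{proof}

For this score, the constant in Lemma~\ref{lem:share} satisfies $K\le\frac98\,(19/18)^3\cdot18k/\delta^2<24k/\delta^2$. Together with Lemma~\ref{lem:kary}, this proves:

\begin{theorem}\label{thm:kary}
For every $\delta\in(0,1]$, every $k$-ary instance has an allocation that is PO and $(1+\delta)$-EF1 and gives each agent $i$ utility at least $\frac{\delta^2}{24k}\,\tau_i$.
\end{theorem}

\begin{remark}
Suppose instead that each agent's distinct positive values differ by factors greater than $1+\delta^2/18$, as they do when all values are powers of two. With $\eps=\delta^2/18$, each component of $Z_i$ is a single interval. The same proof then gives the fraction $\delta^2/24$, however many values occur.
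\end{remark}

\section{Finding the envy and share guarantees in polynomial time}\label{sec:alg}
The moves in Lemmas~\ref{lem:share} and~\ref{lem:ef1} are explicit, so they can be used to repair a given allocation. Algorithm~\ref{alg:repair} does this. It approximately preserves Nash welfare, but we do not claim that its output is $\delta$-PO. In this section the values are integers bounded by $v_{\max}\ge1$, and $\delta$ is rational.

\begin{algorithm}[h]
\caption{Computing a $(1+\delta)$-EF1 allocation with a constant share}\label{alg:repair}
\textbf{Input:} An instance, an allocation $\x^0$, and $\delta\in(0,1/2]$\\
\textbf{Output:} An allocation $\x$
\begin{algorithmic}[1]
\State $\x\gets\x^0$, $\eps\gets\delta/16$ \Comment{Use the score \eqref{eq:score}}
\Loop
\If{$v_i(\x_i)<\frac{\delta}{22}\tau_i$ for some $i$}
\State Make the move of Lemma~\ref{lem:share}
\ElsIf{$\x$ is not $(1+\delta)$-EF1}
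\State Make the move of Lemma~\ref{lem:ef1}
\Else
\State \Return $\x$
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:repair} terminates in time polynomial in the input length and $1/\delta$.
\end{lemma}
\begin{proof}
The left side of \eqref{eq:tps} is piecewise linear in $\tau$, so each $\tau_i$ can be found by sorting the values of $i$. Both tests and both moves take polynomial time.

The set $P(\x)$ grows at most $n$ times. While it is unchanged, the product of scores lies between $\rho^{-n}$ and $(mv_{\max})^n$, and every move multiplies it by at least $1+\eps^2$. Hence there are $O(n^2\eps^{-2}\log(2mv_{\max}))$ moves.
\end{proof}

If $\NW(\x^0)>0$, the product of all $n$ scores never decreases. Property (S1) then gives $\NW(\x)\ge\NW(\x^0)/\rho$, and we obtain:

\begin{theorem}\label{thm:alg}
Given an allocation $\x^0$ and $\delta\in(0,1/2]$, one can compute a $(1+\delta)$-EF1 allocation $\x$ with $v_i(\x_i)\ge\frac{\delta}{22}\tau_i$ for all $i$ and $\NW(\x)\ge\NW(\x^0)/(1+\delta/5)$, in time polynomial in the input length and $1/\delta$.
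\end{theorem}

Thus both guarantees can be added to any approximation algorithm for Nash welfare, at the cost of a factor $1+\delta/5$ in its ratio.

\section{fPO allocations cannot guarantee a constant share}\label{sec:fpo}
We now show that PO cannot be replaced by fPO in Theorems~\ref{thm:main} and~\ref{thm:kary}. This remains true if we drop all conditions on envy and allow a much larger change in the values.

\begin{lemma}\label{lem:fpo}
Let $C\ge1$, $q>C^2$, and $n\ge C$. Let $v$ be the values of $I(n,q)$, and let $v_{ig}\le v'_{ig}\le Cv_{ig}$ for all $i,g$. In an allocation that is fPO for $v'$, every agent $h$ who holds a large good also holds $g_h$.
\end{lemma}
\begin{proof}
Suppose another agent $j$ holds $g_h$. Let her trade it for a $C/n$ fraction of a large good held by $h$. Under $v'$, agent $j$ loses at most $C$ and gains at least $C$. Agent $h$ loses at most $C^2$ and gains at least $q$. This contradicts fPO.
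\end{proof}

\begin{theorem}\label{thm:fpo}
For all $C\ge1$ and $n\ge\max\{2,C\}$, there is a $3$-ary instance $v$ with $n$ agents and the following property. If $\x$ is fPO for some values $v'$ with $v\le v'\le Cv$, then some agent $i$ has $\mu_i>0$ and
\[
v_i(\x_i)\le\frac{C^2+1}{n}\,\mu_i .
\]
\end{theorem}
\begin{proof}
Take $I(n,q)$ with $q=\lfloor C^2\rfloor+1$. The set $D$ of agents without a large good is nonempty. By Lemma~\ref{lem:fpo}, its members hold only goods from $\{g_j:j\in D\}$. One of them therefore holds at most one small good. Her utility is at most $q\le C^2+1$, while her MMS is at least $n$.
\end{proof}

For $C=1$ the bound is $2/n$. This is tight up to a factor of two, because EF1+fPO allocations exist \cite{bkv} and EF1 implies $1/n$ of the MMS \cite{abm}.

\section{Discussion}
Maximum Nash welfare loses a factor of order $\sqrt n$ in the maximin share, and fractional Pareto-optimality can force a loss of order $n$. Discounting the small goods that accompany a dominant good removes the dependence on $n$. For general additive values this costs a premium $\delta$ in EF1 and PO, while EF2 holds exactly. For $k$-ary values, PO holds exactly.

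The main open question is whether exact EF1, exact PO, and a constant fraction of the MMS can always be achieved together. It would suffice to prove parts (i) and (ii) of Theorem~\ref{thm:main} with a fraction independent of $\delta$ and with PO holding for the original values. Some allocation would then work for arbitrarily small $\delta$, and it would be EF1. A second question is whether the efficiency guarantees of Theorems~\ref{thm:main} and~\ref{thm:kary} can be attained, along with the others, in polynomial or pseudo-polynomial time. By Theorem~\ref{thm:fpo}, such an algorithm would need a certificate of efficiency other than fPO.

\end{document}
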